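\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Pm}{\mathcal P^-_k}
\newcommand{\Pp}{\mathcal P^+_k}
\newcommand{\cS}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\ep}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\mk}{\mu_k^-}
\newcommand{\bk}{\overline\mu_k^-}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\parindent=0pt
\parskip=3pt

\title[Truncated Laplacians in Lipschitz domains]{Truncated Laplacians in Lipschitz domains: minimum principle and intervals of principal eigenvalues}
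\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birindelli, Galise and Ishii attached two generalized principal eigenvalues $\bk\le\mk$ to operators whose principal part is the sum of the $k$ smallest eigenvalues of the Hessian. We consider any bounded Lipschitz domain, any $k<N$, and a homogeneous Lipschitz first order term of any size. We prove that $\bk$ is the threshold for the minimum principle. We also prove that a negative eigenfunction, with the Dirichlet condition in the viscosity sense, exists exactly for the eigenvalues in $[\bk,\mk]$. Both statements fail for general bounded domains. Finally, we decide whether $\bk=\mk$ for the pure truncated Laplacian in smooth domains. Equality always holds if $k=1$, whereas for each $2\le k<N$ the ratio $\mk/\bk$ can be arbitrarily large.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda_1(X)\le\dots\le\lambda_N(X)$ be the eigenvalues of a symmetric matrix $X$. For $1\le k<N$ the truncated Laplacians are
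$$\Pm(X)=\sum_{i=1}^k\lambda_i(X)\quad\text{and}\quad\Pp(X)=-\Pm(-X).$$
This paper is about viscosity solutions of
\begin{equation}\label{eq}
\Pm(D^2u)+H(x,\nabla u)+\mu u=0\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain. We always suppose that $H\in C(\ol\Omega\times\R^N)$ satisfies
\begin{equation}\label{SC}
H(x,t\xi)=tH(x,\xi)\ \ (t\ge0),\quad |H(x,\xi)|\le b|\xi|,\quad |H(x,\xi)-H(y,\xi)|\le C|x-y||\xi|. \tag{SC}
\end{equation}
This is equivalent to the conditions (SC\,1)--(SC\,3) of Birindelli, Galise and Ishii \cite{BGI}. Some statements also require
\begin{equation}\label{L}
|H(x,\xi)-H(x,\eta)|\le C|\xi-\eta|. \tag{L}
\end{equation}
Both conditions hold for $b(x)|\xi|$ and $b(x)\cdot\xi$ with Lipschitz coefficients.

The \emph{minimum principle} holds at $\mu$ if every supersolution of \eqref{eq} with $\liminf_{x\to\pl\Omega}u\ge0$ is nonnegative. In the spirit of Berestycki, Nirenberg and Varadhan \cite{BNV}, two values are introduced in \cite{BGI}:
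\begin{align*}
\mk&=\sup\{\mu:\ \eqref{eq}\text{ has a subsolution which is negative in }\Omega\},\\
\bk&=\sup\{\mu:\ \eqref{eq}\text{ has a subsolution which is upper semicontinuous and negative in }\ol\Omega\}.
\end{align*}
One has $0\le\bk\le\mk$, and the minimum principle holds below $\bk$. We address three questions.
\begin{enumerate}
\item Does the minimum principle fail above $\bk$?
\item For which $\mu$ is there a negative eigenfunction?
\item Is $\bk=\mk$?
\end{enumerate}

The main theorems of \cite{BGI} concern \emph{hula hoop} domains, that is, intersections of balls of a fixed radius $R$, under the restriction $bR<k$. In that setting Theorem 4.4 of \cite{BGI} answers (1) and (3) affirmatively, and Theorem 5.3 gives an eigenfunction when $k=1$. Question (3) in general domains and question (2) for $k\ge2$ are posed there as open problems.

For $H=0$, eigenfunctions were later found for $k=1$ in rectangles \cite{BGI2} and in strictly convex domains \cite{BGI3}, and for all $k$ in balls \cite{BGI2}. The case $k\ge2$ is still recorded as open in \cite{BDL}, even in strictly convex domains. Lower bounds for the eigenvalues, related to minimal submanifolds, are given in \cite{BJM}. Very recently Caneti and Ferrari \cite{CF} proved interior Lipschitz estimates for all $k$, with $H$ independent of $x$. For general degenerate operators, Berestycki, Capuzzo Dolcetta, Porretta and Rossi \cite{BCPR} characterize a different form of the maximum principle, in which the boundary inequality is relaxed. They use an eigenvalue defined on neighbourhoods of $\ol\Omega$.

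Without convexity one cannot ask an eigenfunction to vanish at every boundary point. For instance, if $k=1$, $H=0$ and $\mu\ge0$, a negative solution is locally convex, so it cannot tend to zero on the inner sphere of an annulus. We therefore use the Dirichlet condition in the usual viscosity sense \cite[Section 7]{CIL}.

\begin{definition}\label{def}
A \emph{principal eigenfunction} with eigenvalue $\mu$ is a bounded negative solution $\psi\in C(\Omega)$ of \eqref{eq} whose lower semicontinuous envelope $\psi_*$ on $\ol\Omega$ has the following property. If $x\in\pl\Omega$, $\psi_*(x)<0$, and $\varphi\in C^2$ touches $\psi_*$ from below at $x$ relative to $\ol\Omega$, then
$$\Pm(D^2\varphi(x))+H(x,\nabla\varphi(x))+\mu\psi_*(x)\le0.$$
\end{definition}

Our main result, Theorem \ref{main}, holds in \emph{every bounded Lipschitz domain, for every $k$ and every $b$}. It gives a principal eigenfunction for each $\mu\in[\bk,\mk]$. Under \eqref{L} it shows that
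$$\{\mu\in\R:\ \mu\text{ has a principal eigenfunction}\}=[\bk,\mk],$$
and that the minimum principle fails at every $\mu>\bk$. Some regularity of $\Omega$ is necessary. In Example \ref{rough} there is no principal eigenfunction, and the minimum principle persists beyond $\bk$.

In hula hoop domains with $bR<k$, and in $C^2$ domains which satisfy a strict $k$-convexity condition, the eigenfunctions are Lipschitz up to the boundary and vanish there (Theorem \ref{classical}). Thus Theorem 5.3 of \cite{BGI} holds for all $k$ under its original hypotheses. This particular consequence essentially needs only the barriers of \cite{BGI} and an interior estimate like that of \cite{CF}. The difficulty in Theorem \ref{main} is that there are no barriers.

Question (3) has a negative answer. With a first order term this is easy to see from the borderline case $bR=k$ in a ball, which was studied in \cite{BGI3}; see Example \ref{ball}. For $H=0$ and smooth domains the answer depends on $k$:
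\begin{itemize}
\item if $k=1$, then $\ol\mu_1^-=\mu_1^-$ in every bounded $C^2$ domain (Theorem \ref{k1});
\item if $2\le k<N$, there are bounded $C^\infty$ domains in which $\mk/\bk$ is as large as we please (Theorem \ref{gap}).
\end{itemize}
In the second case $\Pm$ has a continuum of principal eigenvalues in a smooth bounded domain. This is familiar for uniformly elliptic operators in unbounded domains \cite{BR}. Here it is caused by a piece of an unstable minimal surface in $\pl\Omega$. For $k=1$ and $N\ge3$ it also occurs in some Lipschitz domains (Example \ref{wedge}).

We do not know whether \eqref{L} can be removed from the second part of Theorem \ref{main}, nor whether Theorem \ref{k1} extends to $C^1$ domains.

Section \ref{s2} contains a one-sided Lipschitz estimate along cones, which takes the place of boundary barriers. In Section \ref{s3} we solve eigenvalue problems with potentials on a torus. Section \ref{s4} answers questions (1) and (2), and Section \ref{s5} treats question (3) and the counterexamples.

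\section{Comparison, cones, Lipschitz bounds}\label{s2}

It is convenient to work with positive functions. Set
$$G(x,\xi)=-H(x,-\xi),\qquad F[u]=\Pp(D^2u)+G(x,\nabla u).$$
Recall that $\Pp(X)$ is the maximum of $\tr(PX)$ over the orthogonal projections $P$ of rank $k$. In this notation $\mk$ is the supremum of those $\mu$ for which $F[w]+\mu w\le0$ in $\Omega$ for some $w>0$. For $\bk$ one requires $\inf_\Omega w>0$. Subsolutions are upper semicontinuous and supersolutions are lower semicontinuous. A nonnegative function automatically satisfies $F[u]+c(x)u\ge0$ at its zeros.

We place $\Omega$ well inside a large cube and identify opposite faces, obtaining a flat torus $\T$. We extend $G$ to $\T\times\R^N$ so that \eqref{SC} still holds. To do so, take $\min_{y\in\ol\Omega}\{G(y,\xi)+C|x-y||\xi|\}$, truncate it at $\pm b|\xi|$, and multiply by a cutoff in $x$. Let $\rho\in C(\T)$ be the signed distance to $\pl\Omega$, positive in $\Omega$.

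We use the theorem of sums, Perron's method and half-relaxed limits as in \cite[Sections 3, 4, 6]{CIL}. Since $\Pp(X)\ge\frac kN\tr X$, the strong minimum principle holds for nonnegative supersolutions of $F[u]+c(x)u=0$ when $c$ is bounded.

The first lemma is the argument of \cite[Theorem 4.1]{BGI}.

\begin{lemma}\label{comp}
Let $D\subset\T$ be open and $c_1,c_2\in C(D)$. Let $u\ge0$ and $w>0$ satisfy $F[u]+c_1u\ge0$ and $F[w]+c_2w\le0$ in $D$. Suppose that $u/w$ has a positive maximum and that the set $Z$ of its maximum points is compact. Then $c_2\le c_1$ at some point of $Z$.
\end{lemma}

\begin{proof}
By homogeneity we may assume that $u\le w$, with equality exactly on $Z$. Maximize $u(x)-w(y)-j|x-y|^2$ with $x,y$ in a compact neighbourhood of $Z$. Along a subsequence the maximum points satisfy $x_j,y_j\to\hat x\in Z$, $j|x_j-y_j|^2\to0$ and $u(x_j),w(y_j)\to u(\hat x)>0$. The theorem of sums and \eqref{SC} give
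$$c_2(y_j)w(y_j)-c_1(x_j)u(x_j)\le Cj|x_j-y_j|^2.$$
Let $j\to\infty$.
\end{proof}

Applied to the positive part of a subsolution, the lemma gives the minimum principle for $\mu<\bk$.

The next lemma is a form of \cite[Lemma 3.1]{CF}. We include a direct proof.

\begin{lemma}\label{matrix}
Let $0<\alpha\le\beta$. Let $X,Y,B$ be symmetric matrices with $\lambda_1(B)\le-\alpha$, $B\le\beta I$ and
$$X\xi\cdot\xi-Y\eta\cdot\eta\le B(\xi-\eta)\cdot(\xi-\eta)\quad\text{for all }\xi,\eta\in\R^N.$$
Then $\Pp(X)-\Pp(Y)\le-\alpha^2/(4\beta)$.
\end{lemma}

\begin{proof}
Let $e$ be a unit eigenvector for $\lambda_1(B)$. Choose orthonormal vectors $\xi_1,\dots,\xi_k$ with $\Pp(X)=\sum X\xi_i\cdot\xi_i$. After an orthogonal change of basis in their span, $\xi_2,\dots,\xi_k\perp e$ and $a:=\xi_1\cdot e\ge0$. For any unit vector $\eta\perp\xi_2,\dots,\xi_k$, using the frame $\eta,\xi_2,\dots,\xi_k$ for $Y$ gives
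$$\Pp(X)-\Pp(Y)\le B(\xi_1-\eta)\cdot(\xi_1-\eta).$$
Put $s=\sqrt{\alpha/(2\beta)}$. If $a\ge s$, take $\eta=\xi_1-2ae$. The right hand side is then at most $-4\alpha s^2$.

If $a<s$, write $\xi_1=\sqrt{1-a^2}\,e'+ae$ and take $\eta=\sqrt{1-s^2}\,e'-se$. The $e'$ component of $\xi_1-\eta$ lies in $[0,s^2]$, and its $e$ component is at least $s$. Since $Be\cdot e'=0$, the right hand side is at most $\beta s^4-\alpha s^2=-\alpha^2/(4\beta)$.
\end{proof}

We now apply the Ishii--Lions method \cite{IL} with a penalization which keeps the difference of the two variables inside a cone. What matters is that the constant does not depend on the potential $V$.

\begin{proposition}\label{cone}
Let $r\in(0,1]$, $\kappa\in(0,1)$, $|e|=1$ and $\Gamma=\{z: z\cdot e>(1-\kappa)|z|\}$. Let $u,V\in C(\ol B_{2r}(x_0))$ satisfy $0\le u\le1$, $V\ge0$ and
$$-M\le F[u]-Vu\le M\quad\text{in }B_{2r}(x_0).$$
Suppose that $V(x+z)\le V(x)$ for $x\in B_r(x_0)$ and $z\in\Gamma\cap B_r$. Then
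$$u(x_0)\le u(x_0+te)+Lt\quad\text{for }0<t\le r,$$
where $L$ depends only on $N,b,M,r,\kappa$.
\end{proposition}

\begin{proof}
For $z\in\Gamma\cap\ol B_r$ and $L\ge4/r$ set
$$\omega(z)=\frac1\kappa\Big(\frac{z\cdot e}{|z|}-1+\kappa\Big)\in(0,1],\qquad \zeta(z)=L\Big(|z|-\frac12|z|^{5/4}\Big)\omega(z)^{-12}.$$
Since $\zeta(te)\le Lt$, it suffices to show that for large $L$
$$u(x)-u(y)-\zeta(y-x)-r^{-2}|x-x_0|^2\le0\quad\text{if }x\in\ol B_r(x_0),\ y-x\in\Gamma\cap\ol B_r.$$
Suppose that the supremum is positive. Along a maximizing sequence, $y-x$ stays away from $0$ by the uniform continuity of $u$. It then stays away from $\pl\Gamma$, where $\zeta$ blows up. So the supremum is attained at some $(x,y)$. Since $0\le u\le1$, we have $|x-x_0|<r$ and $\zeta(z)<1$, where $z=y-x$. Writing $t=|z|$ and $\omega=\omega(z)$, we get $Lt/2\le\omega^{12}$. Hence
\begin{equation}\label{small}
t\le2/L<r,\qquad \omega^3\ge t^{1/4}.
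\end{equation}
Put $A=L\omega^{-12}\ge1$. Below, $c$ and $C$ are positive constants which depend only on $N,b,M,r,\kappa$. As $\omega(\cdot)$ is homogeneous of degree zero,
$$|\nabla\zeta(z)|\le\frac{CA}\omega,\qquad \|D^2\zeta(z)\|\le\frac{CA}{t\omega^2},\qquad D^2\zeta(z)\frac zt\cdot\frac zt=-\frac5{32}At^{-3/4}.$$
Apply the theorem of sums to $u-r^{-2}|\cdot-x_0|^2$ and $u$. For any $\ep>0$ it gives $X,Y$ satisfying the inequality of Lemma \ref{matrix} with $B=D^2\zeta(z)+2\ep(D^2\zeta(z))^2$. For small $\ep$ we may take $\alpha=cAt^{-3/4}$ and $\beta=CA/(t\omega^2)$.

Since $u(x)>u(y)\ge0$ and $V(x)\ge V(y)\ge0$, we have $V(x)u(x)\ge V(y)u(y)$. Lemma \ref{matrix} and the two viscosity inequalities therefore yield
$$cAt^{-1/2}\omega^2\le\Pp(Y)-\Pp(X)\le2M+\frac{2k}{r^2}+2b|\nabla\zeta(z)|+\frac{2b}r\le\frac{CA}\omega.$$
By \eqref{small}, $(L/2)^{1/4}\le t^{-1/4}\le C$. This is false for large $L$.
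\end{proof}

If $V=0$, every direction $e$ is allowed. The proof uses only the bound $|G|\le b|\xi|$, so we may rescale. We obtain the interior estimate (compare \cite{CF}): if $u$ is continuous and $-M\le F[u]\le M$ in $B_r(x_0)$, with $r\le1$, then
\begin{equation}\label{int}
\Lip(u;B_{r/2}(x_0))\le C(N,b)\Big(\frac1r\osc_{B_r(x_0)}u+rM\Big).
\end{equation}

\section{Periodic problems, compactness}\label{s3}

\begin{lemma}\label{per}
For each nonnegative $V\in C(\T)$ there is a unique number $\lambda(V)$ such that
$$F[\phi]-V\phi+\lambda(V)\phi=0\quad\text{in }\T$$
has a positive continuous solution. Moreover $\lambda(V)\ge0$ and $\lambda(V)-\lambda(V')\le\max(V-V')$. In particular $\lambda$ is continuous and nondecreasing.
\end{lemma}

\begin{proof}
For $g\in C(\T)$ with $0\le g\le1$, comparison and Perron's method give a unique solution $Tg\in C(\T)$ of $F[u]-(1+V)u=-g$. By comparison, $T$ is nonexpansive in the uniform norm and
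$$\frac{\min g}{1+\max V}\le Tg\le1.$$
By \eqref{int}, its range is relatively compact. Apply Schauder's theorem to $g\mapsto(Tg+\ep)/\max(Tg+\ep)$. It gives $g_\ep>0$ with $\max g_\ep=1$ and $Tg_\ep+\ep=\sigma_\ep g_\ep$. Evaluating at the minimum and at the maximum of $g_\ep$, we find $(1+\max V)^{-1}\le\sigma_\ep\le1+\ep$.

Along a sequence $\ep\to0$ we obtain $T\phi=\sigma\phi$, with $\phi\ge0$, $\max\phi=1$ and $0<\sigma\le1$. This is the equation with $\lambda(V)=1/\sigma-1$, and $\phi>0$ by the strong minimum principle. Lemma \ref{comp}, applied to two eigenfunctions, gives the last inequality and the uniqueness of $\lambda(V)$.
\end{proof}

We denote by $\phi_V$ any such solution with $\max\phi_V=1$.

For a compact set $K\subset\T$, let $\cS(\mu,K)$ be the set of functions $u\ge0$, $u\not\equiv0$, which vanish outside $K$ and satisfy $F[u]+\mu u\ge0$ in $\T$. Put
$$m(K)=\inf\{\mu:\cS(\mu,K)\ne\emptyset\},\qquad\inf\emptyset=+\infty.$$
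The number $m(\ol\Omega)$ corresponds to the relaxed maximum principle of \cite{BCPR}. By Lemma \ref{comp},
\begin{equation}\label{inner}
\mk\le m(K)\quad\text{for every compact }K\subset\Omega.
\end{equation}
In particular $\mk<\infty$. Indeed $((r^2-|x-x_0|^2)^+)^2\in\cS(\mu,\ol B_r(x_0))$ for large $\mu$, as computed in \cite[Corollary 4.2]{BGI}.

Definition \ref{def} can now be rephrased. Let $\phi=-\psi$ be a bounded positive solution of $F[\phi]+\mu\phi=0$ in $\Omega$. Then $\psi$ is a principal eigenfunction if and only if the upper semicontinuous envelope of $\phi$, extended by zero outside $\ol\Omega$, belongs to $\cS(\mu,\ol\Omega)$.

\begin{lemma}\label{limit}
Let $K\subset\T$ be compact.
\begin{itemize}
\item[i)] Suppose that $V_n\ge0$, that $V_n\to\infty$ locally uniformly in $\T\setminus K$, and that $\lambda(V_n)\to\mu<\infty$. Then $u=\limsup^*\phi_{V_n}$ belongs to $\cS(\mu,K)$, and $\max u=1$.
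\item[ii)] If $V\ge0$ vanishes exactly on $K$, then $\lambda(sV)\uparrow m(K)$ as $s\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Compactness of $\T$ gives $\max u=1$, and stability gives $F[u]+\mu u\ge0$. In $\T\setminus K$ we even have $F[u]\ge ju$ for every $j$. Suppose that $u(x_1)>0$ with $x_1\notin K$. For small $\ep$, the function $u-|x-x_1|^2/\ep$ has a local maximum near $x_1$ at which $u>0$. Testing there and letting $j\to\infty$ gives a contradiction.

ii) If $u\in\cS(\mu,K)$, Lemma \ref{comp} with $w=\phi_{sV}$ gives $\lambda(sV)\le\mu$. Thus $\lim_{s\to\infty}\lambda(sV)\le m(K)$. The reverse inequality follows from i).
\end{proof}

\section{Demi-eigenvalues}\label{s4}

\subsection{Eigenfunctions and minimum principle}
A domain is called Lipschitz if, near each boundary point and after a rotation, it is the epigraph of a Lipschitz function.

\begin{theorem}\label{main}
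Let $\Omega$ be a bounded Lipschitz domain, let $1\le k<N$, and assume \eqref{SC}.
\begin{itemize}
\item[i)] Every $\mu\in[\bk,\mk]$ has a principal eigenfunction, locally Lipschitz in $\Omega$.
\end{itemize}
If \eqref{L} holds as well, then:
\begin{itemize}
\item[ii)] no other $\mu$ has a principal eigenfunction, and $\bk=m(\ol\Omega)$;
\item[iii)] the minimum principle holds for every $\mu<\bk$ and fails for every $\mu>\bk$.
\end{itemize}
\end{theorem}

At $\mu=\bk$ the minimum principle may fail (Theorem \ref{classical}) or hold (Example \ref{ball}). The proof rests on two propositions. We write $K_n=\{\rho\ge1/n\}$.

\begin{proposition}\label{exist}
Let $\Omega$ be a bounded Lipschitz domain. Then $0\le m(\ol\Omega)\le\bk$. Every $\mu\in[m(\ol\Omega),\mk]$ has a locally Lipschitz principal eigenfunction $-\phi$, where $\phi\in\cS(\mu,\ol\Omega)$, $\phi\le1$, and the following holds. For each $x_0\in\ol\Omega$ there are $r,L>0$ and an open circular cone $\Gamma$ such that
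\begin{equation}\label{one}
x+z\in\Omega\ \text{ and }\ \phi(x)\le\phi(x+z)+L|z|\qquad\text{for }x\in\ol\Omega\cap B_r(x_0),\ z\in\Gamma\cap B_r.
\end{equation}
\end{proposition}

\begin{proof}
Consider the potentials
$$V_{n,s}=n(-\rho)^++s\Big(\frac1n-\rho\Big)^+,\qquad s\ge0.$$
The potential $V_{n,0}$ vanishes exactly on $\ol\Omega$, and its eigenfunction has a positive minimum. Hence $\lambda(V_{n,0})\le\bk$. By Lemma \ref{limit} ii), $\lambda(V_{n,0})\uparrow m(\ol\Omega)$, so $0\le m(\ol\Omega)\le\bk$. On the other hand, monotonicity, Lemma \ref{limit} ii) and \eqref{inner} give
$$\lim_{s\to\infty}\lambda(V_{n,s})\ge m(K_n)\ge\mk.$$
Let $\mu\in[m(\ol\Omega),\mk]$. By continuity in $s$, there is $s_n$ with $|\lambda(V_{n,s_n})-\mu|\le1/n$. Write $V_n=V_{n,s_n}$ and $\phi_n=\phi_{V_n}$.

Since $V_n=0$ on $K_n$, estimate \eqref{int} allows us to pass to a subsequence which converges locally uniformly in $\Omega$. Let $\phi=\limsup^*\phi_n$ along it. Then $\phi$ is a locally Lipschitz solution of $F[\phi]+\mu\phi=0$ in $\Omega$. By Lemma \ref{limit} i), $\phi\in\cS(\mu,\ol\Omega)$ and $\max\phi=1$. It remains to prove \eqref{one} and to exclude that $\phi$ is concentrated on $\pl\Omega$.

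Property \eqref{one} is clear if $x_0\in\Omega$. Near $x_0\in\pl\Omega$, the domain coincides with a Lipschitz epigraph $\Omega'$, and $\ol{\Omega'}+\Gamma_0\subset\Omega'$ for some open circular cone $\Gamma_0$. Thus, near $x_0$, the function $\rho$ is nondecreasing in the directions of $\Gamma_0$, and every $V_n$ is nonincreasing in those directions.

Let $\Gamma$ be a narrower cone with the same axis. Each direction in $\Gamma$ is the axis of a cone of fixed aperture contained in $\Gamma_0$. Proposition \ref{cone}, with $M=\mu+1$, gives $r$ and $L$ independent of $n$ such that
$$\phi_n(x)\le\phi_n(x+z)+L|z|\quad\text{for }x\in B_r(x_0),\ z\in\Gamma\cap B_r.$$
Taking upper relaxed limits, we obtain \eqref{one}.

Applied at a maximum point of $\phi$, property \eqref{one} shows that $\phi\not\equiv0$ in $\Omega$. So $\phi>0$ in $\Omega$ by the strong minimum principle. Together with upper semicontinuity, \eqref{one} also shows that $\phi$ coincides on $\ol\Omega$ with the upper semicontinuous envelope of $\phi|_\Omega$. Hence $-\phi$ is a principal eigenfunction.
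\end{proof}

Although $\phi$ may be positive on part of $\pl\Omega$, it can be compared with functions which are only defined in $\Omega$. The proof uses the inward shift introduced by Soner \cite{So}; property \eqref{one} replaces continuity up to the boundary.

\begin{proposition}\label{minimal}
Assume \eqref{L}, and let $\mu$ and $\phi$ be as in Proposition \ref{exist}. If $v\ge0$ is a supersolution of
\begin{equation}\label{res}
F[v]-v=-(1+\mu)\phi\quad\text{in }\Omega,
\end{equation}
then $v\ge\phi$ in $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $M=\sup_\Omega(\phi-v)>0$, and take a maximizing sequence $y_j'\to x_0\in\ol\Omega$. Let $r,L,\Gamma$ be as in \eqref{one}. Fix a unit vector $e$ and $\delta\in(0,1)$ with $\ol B_\delta(e)\subset\Gamma$. Choose $\ep_j\downarrow0$ so small that $x_j'=y_j'-\ep_je\in\Omega$ and $\phi(x_j')-\phi(y_j')\to0$. Consider
$$\Phi_j(x,y)=\phi(x)-v(y)-\Big|\frac{y-x}{\ep_j}-e\Big|^2-|x-x_0|^4$$
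for $x\in\ol\Omega\cap\ol B_{r/2}(x_0)$ and $y\in x+\ep_j\ol B_\delta(e)$. For large $j$ all these points $y$ lie in $\Omega$. Hence $\Phi_j$ has a maximum point $(x_j,y_j)$, and
$$\Phi_j(x_j,y_j)\ge\Phi_j(x_j',y_j')=M-o(1).$$
By \eqref{one},
$$\phi(x_j)-v(y_j)\le\phi(y_j)-v(y_j)+2L\ep_j\le M+2L\ep_j.$$
Comparing the two displays, we find
\begin{equation}\label{conv}
\zeta_j:=\frac{y_j-x_j}{\ep_j}-e\to0,\quad x_j\to x_0,\quad\phi(y_j)-v(y_j)\to M,\quad\phi(x_j)-\phi(y_j)\to0.
\end{equation}
Moreover $\Phi_j(x,y)\le0$ if $x\notin\ol\Omega$ and $y\in\Omega$. So for large $j$ the point $(x_j,y_j)$ is an unconstrained local maximum.

Recall that $\phi$ is a subsolution in all of $\T$. Put $p_j=-2\zeta_j/\ep_j$ and $q_j=4|x_j-x_0|^2(x_j-x_0)$. The theorem of sums gives $X_j\le Y_j$ such that
\begin{align*}
\Pp(X_j)+G(x_j,p_j+q_j)&\ge-\mu\phi(x_j)-o(1),\\
\Pp(Y_j)+G(y_j,p_j)&\le v(y_j)-(1+\mu)\phi(y_j).
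\end{align*}
By \eqref{SC} and \eqref{L}, the two values of $G$ differ by at most $C|q_j|+C|\zeta_j|=o(1)$. Subtracting,
$$\phi(y_j)-v(y_j)\le\mu\big(\phi(x_j)-\phi(y_j)\big)+o(1).$$
This contradicts \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is contained in Proposition \ref{exist}. Now assume \eqref{L}, set $\mu=m(\ol\Omega)$, and take the corresponding $\phi$. We show that the minimum principle fails at every $\mu'>\mu$.

\emph{Step 1: approximation of $\phi$ from inside.} Let $v_n$ be the supremum of all subsolutions $u$ of \eqref{res} such that $0\le u\le\phi$ and $u=0$ outside $K_n$. Zero is such a subsolution. The upper semicontinuous envelope of $v_n$ belongs to the same class, so $v_n$ itself belongs to it. As $\phi$ solves \eqref{res}, Perron's argument shows that $(v_n)_*$ is a supersolution in the interior of $K_n$.

The sequence $(v_n)_*$ is nondecreasing, so its supremum is its lower relaxed limit. This supremum is therefore a supersolution in $\Omega$. By Proposition \ref{minimal}, $(v_n)_*\uparrow\phi$ in $\Omega$. By Dini's argument the convergence is locally uniform.

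\emph{Step 2: a subsolution which tends to zero at the boundary.} Choose $\theta\in(0,1)$ with $(1+\mu)\theta^{-2}=1+\mu'$. By Step 1 there are $n_1<n_2<\cdots$ such that $v_{n_{j+1}}\ge\theta\phi$ on $K_{n_j}$. Define
$$u=\sup_{j\ge1}\theta^jv_{n_j}.$$
This function is a uniform limit of finite maxima of upper semicontinuous functions with compact support in $\Omega$. So it is upper semicontinuous and tends to $0$ at $\pl\Omega$. Clearly $u\ge0$ and $u\not\equiv0$.

Let $\varphi$ touch $u$ from above at a point $x$ where $u(x)>0$. Then $u(x)=\theta^jv_{n_j}(x)$ for some $j$. Thus $x\in K_{n_j}$, and
$$u(x)\ge\theta^{j+1}v_{n_{j+1}}(x)\ge\theta^{j+2}\phi(x).$$
Since $\varphi$ also touches $\theta^jv_{n_j}$ from above at $x$,
$$F[\varphi](x)\ge u(x)-(1+\mu)\theta^j\phi(x)\ge\big(1-(1+\mu)\theta^{-2}\big)u(x)=-\mu'u(x).$$
Hence $-u$ violates the minimum principle at $\mu'$.

\emph{Step 3: conclusion.} The minimum principle holds below $\bk$, so Step 2 gives $\bk\le m(\ol\Omega)$. Equality follows from Proposition \ref{exist}, and iii) is proved. Finally, the eigenvalue of any principal eigenfunction lies in $[m(\ol\Omega),\mk]$, by the definitions of these two numbers. This proves ii).
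\end{proof}

\subsection{Classical boundary values}
If $\pl\Omega$ is $C^2$, let $\nu$ be the outer unit normal. Let $\kappa_1\le\dots\le\kappa_{N-1}$ be the principal curvatures, which are positive for a ball. Condition \eqref{L} is not needed in the next theorem.

\begin{theorem}\label{classical}
Let $1\le k<N$. Assume \eqref{SC} and one of the following conditions:
\begin{itemize}
\item[a)] $\Omega=\bigcap_{y\in Y}B_R(y)$ and $bR<k$;
\item[b)] $\pl\Omega$ is $C^2$ and $\kappa_1+\dots+\kappa_k+H(x,\nu(x))>0$ on $\pl\Omega$.
\end{itemize}
Then every principal eigenfunction belongs to $\Lip(\ol\Omega)$ and vanishes on $\pl\Omega$. In particular there is such an eigenfunction with eigenvalue $\mk$. In case b), $\bk=\mk$, and the minimum principle holds if and only if $\mu<\mk$.
\end{theorem}

In case a), the conclusion of the last sentence is \cite[Theorem 4.4]{BGI}.

\begin{proof}
In both cases $\Omega$ is Lipschitz, so Theorem \ref{main} i) applies. Let $\phi\in\cS(\mu,\ol\Omega)$ correspond to a principal eigenfunction, with $\phi\le1$. We claim that $\phi\le C\rho$ in $\ol\Omega$.

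In case a), the function $\beta_y=R^2-|x-y|^2$, $y\in Y$, satisfies $\beta_y\ge0$ and $F[\beta_y]\le-2(k-bR)$ on $\ol\Omega$. If $2C(k-bR)>|\mu|$, the subsolution inequality prevents $\phi-C\beta_y$ from having a positive maximum on $\ol\Omega$. Since $\inf_y\beta_y\le2R\rho$, the claim follows.

In case b), take $\beta=\rho-A\rho^2$ with $2A>\max\kappa_{N-1}$. On $\pl\Omega$,
$$F[\beta]=-(\kappa_1+\dots+\kappa_k)-H(x,\nu)<0.$$
So $F[\beta]\le-c<0$ and $\beta\ge\rho/2$ on a strip $\{0\le\rho\le\delta\}$. For large $C$, the function $\phi-C\beta$ has no positive maximum on this strip, and the claim follows again.

Now \eqref{int}, on balls of radius $\min\{1,\rho(x)/2\}$, bounds $|\nabla\phi|$ uniformly in $\Omega$. Together with the claim, this gives $\phi\in\Lip(\ol\Omega)$.

In case b), take $\phi$ with eigenvalue $\bk$. Let $w>0$ satisfy $F[w]+\mu w\le0$ for some $\mu\ge0$. Hopf's lemma \cite[Proposition 2.5]{BGI} gives $w\ge c\rho$. For $p>1$ we have $F[\phi^p]+p\bk\phi^p\ge0$, by homogeneity and ellipticity. Also $\phi^p/w\to0$ at $\pl\Omega$. Lemma \ref{comp} yields $\mu\le p\bk$, and letting $p\downarrow1$ we get $\mk=\bk$. Finally, $-\phi$ violates the minimum principle at every $\mu\ge\mk$.
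\end{proof}

\section{Equality of the eigenvalues}\label{s5}

\subsection{Criteria for equality}
For concave Hamiltonians, a gap occurs exactly when $\pl\Omega$ alone carries a subsolution at a level below $\mk$.

\begin{proposition}
Let $\Omega$ be a bounded Lipschitz domain. If $H$ satisfies \eqref{SC} and is concave in $\xi$, then
$$\bk=\min\{\mk,\ m(\pl\Omega)\}.$$
\end{proposition}

\begin{proof}
For $x\in\ol\Omega$ the function $G(x,\cdot)$ is subadditive, so \eqref{L} holds. Hence $\bk=m(\ol\Omega)\le m(\pl\Omega)$, which gives one inequality.

Let $\mu<\mu'<\min\{\mk,m(\pl\Omega)\}$, and take $w>0$ with $F[w]+\mu'w\le0$ in $\Omega$. By Lemma \ref{limit} ii), the potential $V=s|\rho|$ has $\lambda(V)>\mu$ for large $s$. Since $F$ is subadditive, viscosity inequalities for supersolutions can be added, by the theorem of sums. So $W=w+\ep\phi_V$ satisfies
$$F[W]+\mu W\le-(\mu'-\mu)w+\ep\big(V-\lambda(V)+\mu\big)\phi_V\quad\text{in }\Omega.$$
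The last term is negative outside a compact subset of $\Omega$, and $w$ has a positive minimum on that subset. For small $\ep$ the right hand side is therefore nonpositive. As $\inf W>0$, we get $\bk\ge\mu$.
\end{proof}

\begin{theorem}\label{k1}
If $H=0$ and $\Omega$ is a bounded $C^2$ domain, then $\ol\mu_1^-=\mu_1^-$.
\end{theorem}

\begin{proof}
Let $0<\mu<\mu_1^-$, and let $w>0$ satisfy $\lambda_N(D^2w)+\mu w\le0$ in $\Omega$. Then $w$ is locally concave \cite{O}. We compose it with a map which pushes $\ol\Omega$ into $\Omega$.

Fix $\eta>0$. Near $\pl\Omega$ the unit field $\nabla\rho$ is $C^1$. Mollify it at scale $\ell$ and normalize, obtaining a smooth unit field $E$. As $\ell\to0$, we have $|E-\nabla\rho|=O(\ell)$ and $|D^2E|=o(1/\ell)$. For every unit vector $e$ we also have $E\cdot\pl_e^2E=-|\pl_eE|^2\le0$. So we can fix $\ell$ such that, near $\pl\Omega$,
$$\nabla\rho\cdot E\ge\frac34,\qquad\nabla\rho\cdot\pl_e^2E\le\eta\quad\text{for all }|e|=1.$$
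Extend $E$ from a neighbourhood of $\pl\Omega$ to a smooth field with compact support in $\R^N$. For small $t>0$, the map $\Phi(x)=x+tE(x)$ is a diffeomorphism of $\R^N$. Moreover, for all $x\in\ol\Omega$ and $|e|=1$,
\begin{equation}\label{seg}
\Phi(x)-\frac{st}{2\eta}\,\pl_e^2E(x)\in\Omega\quad\text{for }0\le s\le1.
\end{equation}
Indeed, for $x$ near $\pl\Omega$ the value of $\rho$ at this point is at least $\rho(x)+t/4-Ct^2$. For the other $x$ the assertion is clear.

Let $\varphi$ touch $w$ from below at $y=\Phi(x)$. Then $D^2\varphi(y)\le-\mu w(y)I$. By concavity, $w$ is differentiable at $y$ with gradient $\nabla\varphi(y)$. Since $w$ is positive and concave on the segment \eqref{seg},
$$t\,\nabla\varphi(y)\cdot\pl_e^2E(x)\le2\eta\,w(y).$$
Consequently
$$\pl_e^2(\varphi\circ\Phi)(x)\le-\mu w(y)|D\Phi(x)e|^2+2\eta w(y)\le-\big(\mu(1-Ct)-2\eta\big)w(y).$$
Thus $w\circ\Phi$ is a supersolution at level $\mu(1-Ct)-2\eta$, and it is continuous and positive on $\ol\Omega$. Let $t\to0$, then $\eta\to0$, and finally $\mu\uparrow\mu_1^-$.
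\end{proof}

\subsection{Some unusual phenomena}
We start with the elementary borderline case $bR=k$, whose exceptional behaviour was found in \cite{BGI3}. It shows that the equality in Theorem \ref{classical} requires the strict inequality in b).

\begin{example}\label{ball}
Let $\Omega=B_R$ and $H=-\frac kR|\xi|$. For $w=R^2-|x|^2$ we have $F[w]=-\frac{2k}R(R-|x|)\le-\frac k{R^2}w$. Hence $\mk\ge k/R^2$.

If the restriction of $\varphi$ to $\pl B_R$ has a local minimum at $x$, then $D^2\varphi(x)\ge-R^{-1}|\nabla\varphi(x)|I$ on the tangent space. So the characteristic function of $\pl B_R$ belongs to $\cS(0,\ol\Omega)$, and $\bk=0$ by Theorem \ref{main}. The minimum principle holds at $\mu=0$ by \cite[Proposition 2.4]{BGI}.
\end{example}

From now on $H=0$. Let $D$ be a smooth, relatively compact domain in an embedded $k$-dimensional minimal submanifold $\Sigma\subset\R^N$. Let $\Lambda_1(D)$ be its first Dirichlet eigenvalue. Then
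\begin{equation}\label{minsub}
m(\ol D)\le\Lambda_1(D).
\end{equation}
Indeed, by minimality $\Delta_\Sigma\varphi$ is the trace of $D^2\varphi$ on the tangent space, so $\Delta_\Sigma\varphi\le\Pp(D^2\varphi)$. Hence the first eigenfunction of $D$, extended by zero to the ambient space, belongs to $\cS(\Lambda_1(D),\ol D)$.

\begin{theorem}\label{gap}
Let $H=0$ and $2\le k<N$. There is $c>0$ such that, for every $\ep>0$, some bounded $C^\infty$ domain $\Omega\subset\R^N$ satisfies
$$\bk\le\ep\quad\text{and}\quad\mk\ge c.$$
In this domain every $\mu\in(\ep,c]$ has a principal eigenfunction, and the minimum principle fails at every such $\mu$.
\end{theorem}

\begin{proof}
\emph{Step 1: the setting.} Let $S\subset\R^3$ be a connected, properly embedded, triply periodic minimal surface, such as Schwarz's P surface (see \cite{M}). Denote its principal curvatures by $\pm\kappa$. The quotient of $S$ by its lattice is compact, and $\kappa\not\equiv0$. So the first eigenvalue $\Lambda$ of $-\Delta_S+2\kappa^2$ on the quotient is positive. Let $f>0$ be a periodic eigenfunction:
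$$\Delta_Sf=(2\kappa^2-\Lambda)f.$$
Write $x=(x',x'',z)\in\R^3\times\R^{k-2}\times\R^{N-k-1}$, where either of the last two factors may be absent. Then $\Sigma=S\times\R^{k-2}\times\{0\}$ is a connected minimal submanifold of dimension $k$.

Let $t=t(x')$ be the signed distance to $S$. By periodicity it is smooth, with bounded derivatives, in a tubular neighbourhood $\{|t|\le\delta_0\}$. Extend $f$ and $\kappa^2$ to this neighbourhood so that they are constant along the normals and independent of $x''$ and $z$. Set $K=1+\sup\|D^2t\|$. For $0<\delta<\min\{\delta_0,1/(8K)\}$ define
$$h=t-K|z|^2,\qquad U=\{K|z|^2<t<\delta\},\qquad w=\sqrt{hf}.$$

\emph{Step 2: $w$ is a supersolution in $U$.} The constants $C$ below do not depend on $\delta$. At a point of $U$, decompose
$$I=\Pi+\nabla t\otimes\nabla t+\Pi_z,$$
where $\Pi_z$ is the projection on the $z$ variables. Then $\Pi$ is an orthogonal projection of rank $k$. Let $P$ be any orthogonal projection of rank $k$, and define $\sigma,\tau\ge0$ by
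$$\sigma^2=\tr(P\Pi_z),\qquad\tau^2=k-\tr(P\Pi)=|P\nabla t|^2+\sigma^2.$$
Then $\tr\big((P-\Pi)^2\big)=2\tau^2$, and $\Pi-\Pi P\Pi$ is nonnegative with trace $\tau^2$. We have $D^2t=\Pi D^2t\,\Pi$ and
$$\Delta t=-\frac{2\kappa^2t}{1-\kappa^2t^2}\le-2\kappa^2h.$$
Therefore
$$\tr(PD^2h)\le-2\kappa^2h+(K-1)\tau^2-2K\sigma^2.$$
Next, $|P\nabla t|\le|P\nabla h|+2K|z|\sigma$ and $8K^2|z|^2\le8K\delta\le1$. It follows that $\tau^2\le2|P\nabla h|^2+2\sigma^2$, and so
\begin{equation}\label{h}
\tr(PD^2h)\le-2\kappa^2h-\tau^2+2K|P\nabla h|^2.
\end{equation}
On $\{t=0\}$ we have $\tr(\Pi D^2f)=\Delta_Sf$. Hence
\begin{equation}\label{f}
\frac{\tr(PD^2f)}f\le2\kappa^2-\Lambda+C(\delta+\tau).
\end{equation}
Put $q=\nabla h/h-\nabla f/f$. A direct computation gives
$$\frac{2D^2w}w=\frac{D^2h}h+\frac{D^2f}f-\frac12\,q\otimes q.$$
Moreover
$$\frac{2K|P\nabla h|^2}h\le4Kh|Pq|^2+Ch\le\frac12|Pq|^2+C\delta.$$
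Combining the last two displays with \eqref{h} and \eqref{f}, we obtain
$$\frac2w\tr(PD^2w)\le-\Lambda+C\delta+C\tau-\frac{\tau^2}h\le-\Lambda+C'\delta.$$
Fix $\delta$ with $C'\delta\le\Lambda/2$. Since $P$ is arbitrary, $\Pp(D^2w)+\frac\Lambda4w\le0$ in $U$. Thus $\mk\ge c:=\Lambda/4$ for every bounded domain $\Omega\subset U$.

\emph{Step 3: the domain.} Let $D\subset\Sigma$ be a smooth bounded domain containing $\Sigma\cap\ol B_R$. By periodicity, the volumes of $\Sigma\cap B_R$ and $\Sigma\cap B_{R/2}$ are comparable for large $R$. The test function $(1-|x|/R)^+$ then gives $\Lambda_1(D)\le C/R^2$. Fix $R$ so that $\Lambda_1(D)\le\ep$.

Choose a smooth proper function $\chi\ge0$ on $\Sigma$ which vanishes on $D$. By Sard's theorem, after multiplying $\chi$ by a positive constant, $\delta/4$ is a regular value. In the tubular coordinates $(p,t,z)$, with $p\in\Sigma$, consider the set
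$$\{K|z|^2+\chi(p)<t-t^2/\delta\}.$$
It is bounded and contained in $U$. A critical point of the defining function on its boundary would have $z=0$, $t=\delta/2$, $\chi(p)=\delta/4$ and $\nabla\chi(p)=0$. This is excluded, so the boundary is smooth.

Let $\Omega$ be the component which contains $D\times(0,\delta)\times\{0\}$. Then $\ol D\subset\pl\Omega$. By Theorem \ref{main} and \eqref{minsub},
$$\bk=m(\ol\Omega)\le m(\ol D)\le\ep.$$
The last assertion of the theorem follows from Theorem \ref{main}.
\end{proof}

When $N\ge3$, Theorem \ref{k1} does not extend to Lipschitz domains.

\begin{example}\label{wedge}
Let $k=1$ and $N\ge3$. Write $x=(s,z_1,z_2,y)$ with $y\in\R^{N-3}$. Let $\Omega$ be the image of the bounded convex set
$$\{|s|<R,\ \ e^{-2}\zeta_2<\zeta_1<e^2\zeta_2,\ \ \zeta_1+\zeta_2<e^{-R},\ \ |y|<1\}$$
under the diffeomorphism $(s,\zeta_1,\zeta_2,y)\mapsto(s,e^s\zeta_1,e^{-s}\zeta_2,y)$. Smooth diffeomorphisms of $\R^N$ preserve bounded Lipschitz domains \cite{HMT}, so $\Omega$ is Lipschitz. Its boundary contains a segment of length $2R$. By Theorem \ref{main} and \eqref{minsub}, $\ol\mu_1^-\le\pi^2/(4R^2)$.

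In $\Omega$ we have $0<z_i<1$ and $|\xi|<1$, where $\xi=s-\frac12\log(z_1/z_2)$. Take $\eta=1/32$ and
$$w=(z_1z_2)^{1/8}\exp\big(-\eta(\xi^2+|y|^2)\big).$$
At a given point, write an arbitrary vector as $v=(v_0,(\alpha+\beta)z_1,(\alpha-\beta)z_2,v')$. Put $a^2=(v_0-\beta)^2+|v'|^2$. Then $|v|^2\le4(\alpha^2+\beta^2+a^2)$, and
\begin{align*}
(\pl_v\log w)^2&=\Big(\frac\alpha4-2\eta\big(\xi(v_0-\beta)+y\cdot v'\big)\Big)^2\le\frac{\alpha^2}8+16\eta^2a^2,\\
\pl_v^2\log w&=-\frac14(\alpha^2+\beta^2)-2\eta a^2-4\eta\xi\alpha\beta.
\end{align*}
Adding the two lines,
$$\frac{\pl_v^2w}w\le-\frac3{64}(\alpha^2+\beta^2+a^2)\le-\frac3{256}|v|^2.$$
Hence $\mu_1^-\ge3/256$ for every $R$.
\end{example}

Finally, Theorem \ref{main} is false for arbitrary bounded domains. The alternation of favourable and unfavourable links below was suggested by examples for branching random walks \cite{BZ}.

\begin{example}\label{rough}
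Let $N=3$, $k=1$, $\mu_0=\pi^2/4$ and $\omega=2\pi/5$. We construct a bounded domain with three properties: $\ol\mu_1^-\le\omega^2<\mu_0$; the minimum principle holds for all $\mu\le\mu_0$; and there is no principal eigenfunction.

\emph{A chain of segments.} Let $q_n$, $n\ge1$, run cyclically through the vertices of a unit square in $\R^2$. Set
$$p_n=(q_n,2^{-n}),\qquad\ell_n=|p_{n+1}-p_n|,\qquad e_n=(p_{n+1}-p_n)/\ell_n.$$
For numbers $0<a_n<2-\ell_n$ to be chosen, let
$$S_n=\{p_n+se_n:-a_n\le s\le\ell_n\},\qquad T=\bigcup_nS_n.$$
On $S_n$ we have $\frac12\le2^nx_3<\frac32$. Hence $T$ is closed in $\{x_3>0\}$, and the only intersections are $S_n\cap S_{n+1}=\{p_{n+1}\}$. The plane $\{x_3=h_n\}$, where $h_n=\frac9{10}2^{-n}$, meets $T$ only at the point $p_n'=p_n+\ell_ne_n/5$.

Given $a_n$, pick $a_n'$ and $\omega_n$ with
$$a_n<a_n'<\min\{2a_n,\,2-\ell_n\},\qquad\frac\pi2<\omega_n<\min\Big\{2,\frac\pi{\ell_n+a_n'}\Big\}.$$
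Define $f>0$ on $T$ by $f(p_n+se_n)=f_n(s):=c_n\sin(\omega_n(s+a_n'))$. Here $c_1=1$, and the other $c_n$ are fixed by continuity at $p_n$. Then $f_n''+\mu_0f_n<0$ on $[-a_n,\ell_n]$. Set also
$$\gamma_n=\frac{\sin(\omega a_n)}{\sin(\omega(a_n+\ell_n))}.$$
With the choice $a_n=2-\ell_n-2^{-n}$, we have $\gamma_n\to1/(2\cos\omega)>1$ as $n\to\infty$. On the other hand, once the previous segments are fixed, $f(p_n')\to\infty$ as $a_n\to0$. We alternate long runs of the first choice with single indices $n_j$ for which $a_{n_j}$ is very small. In this way we can arrange that
\begin{equation}\label{choice}
\sup_n\gamma_1\cdots\gamma_n=\infty,\qquad f(p_{n_j}')>j,\qquad\sup_n(a_n+\ell_n)=2.
\end{equation}

\emph{The domain.} We extend $f$ to a smooth function $W$ near $T$ such that $Q:=D^2W+\mu_0WI$ is negative definite on $T$. Near $p_{n+1}$ write $x=p_{n+1}+\alpha_1e_n+\alpha_2e_{n+1}+\alpha_3\,e_n\times e_{n+1}$, and take
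$$W=f_n(\ell_n+\alpha_1)+f_{n+1}(\alpha_2)-f(p_{n+1})\big(1+\mu_0\alpha_1\alpha_2\,e_n\cdot e_{n+1}\big)-B_n\alpha_3^2.$$
At $p_{n+1}$ the form $Q$ is diagonal in this basis, and it is negative definite for large $B_n$. Use a partition of unity to extend $W$ along $T$, keeping $W=f$ on $T$. Then $Qe_n\cdot e_n<0$ on $S_n$.

The part of $S_n$ where $Q$ is not yet negative definite is compact and disjoint from the other segments. Take a cutoff $\chi_n\ge0$ which equals $1$ on that part and is supported close to it. Subtract from $W$ the product of $C_n\chi_n$ and the squared distance to the line containing $S_n$. On $T$ this leaves $W$ unchanged and adds $-2C_n\chi_n(I-e_n\otimes e_n)$ to $Q$. For large $C_n$ we obtain $Q<0$ on $T$.

Let $\Omega\subset\{x_3>0\}$ be a bounded connected open neighbourhood of $T$. We take it so thin that $W>0$ and $Q<0$ near $\ol\Omega\cap\{x_3>0\}$, and that $W>j$ on $\ol\Omega\cap\{x_3=h_{n_j}\}$ for each $j$.

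\emph{The bound on $\ol\mu_1^-$.} Let $w>0$ be a supersolution in $\Omega$ at a level greater than $\omega^2$. Let $u_n$ equal $\sin(\omega(s+a_n))$ on $S_n$ and zero elsewhere. It is a subsolution at level $\omega^2$ in $\Omega\setminus\{p_{n+1}\}$. By Lemma \ref{comp}, $u_n/w$ attains its maximum at $p_{n+1}$. Hence $w(p_n)\ge\gamma_nw(p_{n+1})$, and \eqref{choice} forces $\inf w=0$. Thus $\ol\mu_1^-\le\omega^2$.

\emph{The other two properties.} Let $\mu\le\mu_0$ and $u\in\cS(\mu,\ol\Omega)$. Since $Q<0$, a positive maximum of $u/W$ on the compact set $\ol\Omega\cap\{x_3\ge h_{n_j}\}$ can only be attained where $x_3=h_{n_j}$. So $u\le W\max u/j$ on this set. Letting $j\to\infty$, we get $u=0$ in $\Omega$.

This applies to the positive part, extended by zero, of any subsolution with nonpositive upper limit at $\pl\Omega$. So the minimum principle holds for $\mu\le\mu_0$. It also excludes principal eigenfunctions with $\mu\le\mu_0$. There are none with $\mu>\mu_0$ either, because \eqref{inner}, \eqref{minsub} and \eqref{choice} give
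$$\mu_1^-\le\inf_n\frac{\pi^2}{(a_n+\ell_n)^2}=\mu_0.$$
\end{example}

\begin{thebibliography}{99}
\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta, L. Rossi, \emph{Maximum Principle and generalized principal eigenvalue for degenerate elliptic operators}, J. Math. Pures Appl. 103 (2015), 1276--1293.
\bibitem{BNV} H. Berestycki, L. Nirenberg, S. R. S. Varadhan, \emph{The principal eigenvalue and maximum principle for second-order elliptic operators in general domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.
\bibitem{BR} H. Berestycki, L. Rossi, \emph{Generalizations and properties of the principal eigenvalue of elliptic operators in unbounded domains}, Comm. Pure Appl. Math. 68 (2015), 1014--1065.
\bibitem{BZ} D. Bertacchi, F. Zucca, \emph{Characterization of critical values of branching random walks on weighted graphs through infinite-type branching processes}, J. Stat. Phys. 134 (2009), 53--65.
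\bibitem{BJM} G. P. Bessa, L. P. Jorge, L. Mari, \emph{On the principal eigenvalue of the truncated Laplacian, and submanifolds with bounded mean curvature}, arXiv:2109.14740.
\bibitem{BDL} I. Birindelli, F. Demengel, F. Leoni, \emph{Radial solutions of truncated Laplacian equations in punctured balls}, arXiv:2507.22540.
\bibitem{BGI} I. Birindelli, G. Galise, H. Ishii, \emph{A family of degenerate elliptic operators: maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 417--441; arXiv:1612.01700.
\bibitem{BGI2} I. Birindelli, G. Galise, H. Ishii, \emph{Towards a reversed Faber--Krahn inequality for the truncated Laplacian}, Rev. Mat. Iberoam. 36 (2020), 723--740.
\bibitem{BGI3} I. Birindelli, G. Galise, H. Ishii, \emph{Existence through convexity for the truncated Laplacians}, Math. Ann. 379 (2021), 909--950.
\bibitem{CF} E. Caneti, F. Ferrari, \emph{Interior Lipschitz estimates for a class of degenerate elliptic equations}, arXiv:2612.08925.
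\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.
\bibitem{HMT} S. Hofmann, M. Mitrea, M. Taylor, \emph{Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains}, J. Geom. Anal. 17 (2007), 593--647.
\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.
\bibitem{M} W. H. Meeks III, \emph{The theory of triply periodic minimal surfaces}, Indiana Univ. Math. J. 39 (1990), 877--936.
\bibitem{O} A. M. Oberman, \emph{The convex envelope is the solution of a nonlinear obstacle problem}, Proc. Amer. Math. Soc. 135 (2007), 1689--1694.
\bibitem{So} H. M. Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.
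\end{thebibliography}
\end{document}
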